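\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Bi-parameter paraproducts without stopping times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bi-parameter Coifman--Meyer theorem of Muscalu, Pipher, Tao and Thiele, in its whole range of exponents. A partition of unity writes the operator exactly as a sum of paraproducts whose outer kernels have compact support. These are estimated with one level set and Plancherel's theorem. The only estimates quoted are the Littlewood--Paley and Fefferman--Stein inequalities on $L^p(\R)$, $1<p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

The derivative of a product falls on one factor or on the other. For the fractional derivative $D^\alpha$, with symbol $|\xi|^\alpha$ and $\alpha>0$, this rule survives as the Kato--Ponce inequality \cite{kp}
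$$\|D^\alpha(fg)\|_r\lesssim \|D^\alpha f\|_p\|g\|_q+\|f\|_p\|D^\alpha g\|_q,$$
where $1<p,q,r<\infty$ and $1/p+1/q=1/r$. Behind it stand the bilinear multipliers, which act on Schwartz functions in the plane by
\begin{equation}\label{op}
T_m(f,g)(x)=\int_{\R^4}m(\xi,\eta)\widehat f(\xi)\widehat g(\eta)e^{2\pi i x\cdot(\xi+\eta)}\,d\xi\,d\eta .
\end{equation}
The Coifman--Meyer theorem \cite{cm}, \cite{ks}, \cite{gt} estimates $T_m$ when $m$ is a Mihlin symbol on $\R^4$.

If one takes a fractional derivative in $x_1$ and another in $x_2$, each of them chooses its own factor. This leads to symbols which are singular along the two planes $\xi_1=\eta_1=0$ and $\xi_2=\eta_2=0$, and obey only
\begin{equation}\label{symbol}
\big|\partial_{\xi_1}^{\alpha_1}\partial_{\eta_1}^{\beta_1}\partial_{\xi_2}^{\alpha_2}\partial_{\eta_2}^{\beta_2}m(\xi,\eta)\big|
\lesssim |(\xi_1,\eta_1)|^{-\alpha_1-\beta_1}\,|(\xi_2,\eta_2)|^{-\alpha_2-\beta_2}.
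\end{equation}
Our purpose is to give a short proof of the theorem of Muscalu, Pipher, Tao and Thiele on these symbols \cite[Theorem 1.1]{mptt}.

\begin{theorem}\label{main}
Let $m$ be of class $C^6$ off the two planes, and let it satisfy \eqref{symbol} whenever $\alpha_1+\beta_1\le3$ and $\alpha_2+\beta_2\le 3$. Then
$$\|T_m(f,g)\|_r\lesssim\|f\|_p\|g\|_q$$
for all $1<p,q\le\infty$ and $0<r<\infty$ with $1/r=1/p+1/q$.
\end{theorem}

The difficult cases are $r\le1$ and $\max(p,q)=\infty$. Some $L^2\times L^\infty\to L^2$ estimates go back to Journ\'e \cite{journe}. The proof in \cite{mptt} discretizes the operator into wave packets and uses three stopping times, Journ\'e's covering lemma, a one-parameter theory of sizes and energies, and multilinear interpolation. In \cite{mptt2} the same authors removed the covering lemma and the one-parameter theory, by expanding each bump into an infinite series of compactly supported ones. A variant is due to Lacey and Metcalfe \cite{lm}, and a general theory of bilinear bi-parameter singular integrals to Li, Martikainen and Vuorinen \cite{lmv}.

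The proofs closest to ours are those of Chen and Lu \cite{cl} and of Grafakos, He, Nguyen and Yan \cite{ghny}, which treat finite $p,q$ and rougher symbols by Littlewood--Paley theory. In \cite{ghny} the symbol is cut into conical pieces, and the difficulty of the range $r\le1$ is carried by a reverse multi-parameter square function inequality in $L^r$ (Lemma 2.2 there). That inequality is deduced from the square function characterization of the Hardy space $H^r$, by an induction using Khintchine's inequality.

The proof below needs no discretization, stopping times, multilinear interpolation or Hardy spaces. What we add is the partition of unity \eqref{partition}, which replaces the cones. It puts one fixed compactly supported kernel on the outside of every paraproduct, with no error terms. The work of the Hardy space theory is then done by the few lines of Lemma \ref{sum}, and all nine paraproducts are handled by one computation.

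The other ideas are borrowed. Bounding a single scale by maximal functions is the method of \cite{cl}, \cite{ghny} and, in one parameter, of Tomita \cite{tomita}. The usefulness of compact support in this problem was shown in \cite{mptt2}. Division by the Fourier transform of a compactly supported kernel is familiar from atomic decompositions \cite{fj}. The distributional inequality in Lemma \ref{sum} is of a type classical in Hardy space theory \cite{fs2}, \cite{gs}, and its proof uses the enlarged level sets of Chang and R.~Fefferman \cite{cf}, as does \cite[Section 5]{mptt}. The final transposition argument is standard.

Section 2 contains the decomposition of $T_m$. We estimate one scale in Section 3 and sums over scales in Section 4, and we put the two together in Section 5. Section 6 deals with more parameters and more functions.

\section{Reduction to paraproducts with compactly supported kernels}

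Let $\varphi\ge0$ be smooth, even, not identically zero, and supported in $[-1/20,1/20]$. Put $\psi=-\varphi''$. Then
\begin{equation}\label{positive}
\widehat\psi(t)=4\pi^2t^2\int\varphi(x)\cos(2\pi xt)\,dx>0\qquad\text{for }0<|t|\le4 .
\end{equation}
Also $\widehat\psi(0)=0$ and $|\widehat\psi(t)|\lesssim\min(t^2,t^{-2})$, so that
\begin{equation}\label{overlap}
\sum_{j\in\Z}|\widehat\psi(2^{-j}t)|^2\lesssim1\qquad\text{for all }t\in\R .
\end{equation}

Choose a smooth $\rho\ge0$ supported in the annulus $1/2\le|(s,t)|\le2$, with $\sum_j\rho(2^{-j}s,2^{-j}t)=1$ away from the origin. On this annulus the numbers $s$, $t$, $s+t$ lie in $[-4,4]$, and at most one of them is zero. By \eqref{positive}, the function
$$P(s,t)=\widehat\psi(s)\widehat\psi(s+t)+\widehat\psi(t)\widehat\psi(s+t)+\widehat\psi(s)\widehat\psi(t)$$
is strictly positive there. Hence $\theta=\rho/P$, extended by zero, is smooth, and
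\begin{equation}\label{partition}
1=\sum_{j\in\Z}(\theta P)(2^{-j}s,2^{-j}t)\qquad\text{for }(s,t)\ne(0,0).
\end{equation}
We use this in each pair $(\xi_i,\eta_i)$. For $k\in\Z^2$ set
$$m_k(\xi,\eta)=m(\xi,\eta)\prod_{i=1}^2\theta(2^{-k_i}\xi_i,2^{-k_i}\eta_i).$$
Then, almost everywhere,
\begin{equation}\label{series}
m(\xi,\eta)=\sum_{k\in\Z^2}m_k(\xi,\eta)\prod_{i=1}^2P(2^{-k_i}\xi_i,2^{-k_i}\eta_i).
\end{equation}
The partial sums are bounded by $|m|$. For Schwartz $f,g$, the corresponding integrals \eqref{op} therefore converge to $T_m(f,g)$ at every point. By Fatou's lemma we may restrict the sum to $|k_1|,|k_2|\le N$, provided that our bounds do not depend on $N$. This restriction is understood in the paraproducts below.

Let $\Delta^i_j$ be convolution with $\psi_j=2^j\psi(2^j\,\cdot)$ in the variable $x_i$. Multiplying a symbol by $\widehat\psi(2^{-j}\xi_i)$, $\widehat\psi(2^{-j}\eta_i)$ or $\widehat\psi(2^{-j}(\xi_i+\eta_i))$ amounts to applying $\Delta^i_j$ to $f$, to $g$ or to the output, respectively. For a set $E$ of coordinates and $e\in\Z^E$, write
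$$\Delta_e=\prod_{i\in E}\Delta^i_{e_i}.$$
If $E$ is empty, then $\Z^E$ has one element and $\Delta_e$ is the identity.

Now multiply out the product in \eqref{series}. Each of the nine terms is described by a partition $\{1,2\}=A\cup B\cup C$, where $A$, $B$, $C$ are the possibly empty sets of coordinates in which the first, second or third summand of $P$ was chosen. Write $k=(a,b,c)\in\Z^A\times\Z^B\times\Z^C$ accordingly. The operator given by this term is the paraproduct
\begin{equation}\label{para}
\Pi(f,g)=\sum_{a,b}\Delta_a\Delta_bF_{a,b},\qquad
F_{a,b}=\sum_c T_{m_{(a,b,c)}}(\Delta_a\Delta_cf,\ \Delta_b\Delta_cg).
\end{equation}
For instance, $A=\{1\}$ and $B=\{2\}$ give $\sum_k\Delta^1_{k_1}\Delta^2_{k_2}T_{m_k}(\Delta^1_{k_1}f,\Delta^2_{k_2}g)$.

We will control \eqref{para} by the square functions
$$S_Ef=\Big(\sum_{e\in\Z^E}(M\Delta_ef)^2\Big)^{1/2}.$$
Here, in any dimension, $Mu(x)$ is the supremum of the averages of $|u|$ over open axis-parallel rectangles containing $x$. We quote two classical inequalities for sequences of functions on the line. For $1<p<\infty$,
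\begin{align}
\Big\|\Big(\sum_n(Mu_n)^2\Big)^{1/2}\Big\|_{L^p(\R)}&\lesssim\Big\|\Big(\sum_n|u_n|^2\Big)^{1/2}\Big\|_{L^p(\R)},\label{FS}\\
\Big\|\Big(\sum_n\sum_{j\in\Z}|\psi_j*u_n|^2\Big)^{1/2}\Big\|_{L^p(\R)}&\lesssim\Big\|\Big(\sum_n|u_n|^2\Big)^{1/2}\Big\|_{L^p(\R)}.\label{LP}
\end{align}
The first is the Fefferman--Stein inequality \cite{fs}. The second is the Littlewood--Paley inequality, which holds for every Schwartz function $\psi$ of integral zero \cite[Section 6.1]{grafakos}.

The operator $M$ is dominated by the composition of the one-dimensional maximal operators. In particular it is bounded on $L^2$. Applying \eqref{FS} in each variable, and then \eqref{LP} in each variable of $E$, we get
\begin{equation}\label{square}
\|S_Ef\|_p\lesssim\|f\|_p,\qquad 1<p<\infty .
\end{equation}

\section{Estimates for a single scale}

For $k\in\Z^d$ let
$$R_k=\{x\in\R^d:|x_i|<2^{-k_i}\text{ for all }i\}.$$
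In this section $d=2$.

\begin{lemma}\label{single}
For Schwartz functions $u,v$, and uniformly in $k\in\Z^2$,
$$|T_{m_k}(u,v)(y)|\lesssim Mu(x)\,Mv(x)\qquad\text{whenever }x-y\in R_k .$$
\end{lemma}

\begin{proof}
Replace $(\xi_i,\eta_i)$ by $2^{k_i}(\xi_i,\eta_i)$ in $m_k$. The resulting function is supported in a fixed product of two annuli. By \eqref{symbol}, its derivatives of order at most three in each pair are bounded uniformly in $k$. Integration by parts bounds its inverse Fourier transform at $(z,z')\in\R^2\times\R^2$ by a multiple of $\prod_i(1+|z_i|+|z_i'|)^{-3}$. Scaling back, we find
$$|m_k^\vee(z,z')|\lesssim w_k(z)w_k(z'),\qquad w_k(z)=\prod_{i=1}^2\frac{2^{k_i}}{(1+2^{k_i}|z_i|)^{3/2}} .$$
If $x-y\in R_k$, then $w_k(y-z)\le8w_k(x-z)$ for all $z$. Thus
\begin{align*}
|T_{m_k}(u,v)(y)|&=\Big|\iint m_k^\vee(y-z,y-z')u(z)v(z')\,dz\,dz'\Big|\\
&\lesssim (w_k*|u|)(x)\,(w_k*|v|)(x).
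\end{align*}
Finally $w_k*|u|\lesssim Mu$, and likewise for $v$, because
\[
w_k\lesssim\sum_{l_1,l_2\ge0}2^{-(l_1+l_2)/2}\,\frac{1_{R_{k-l}}}{|R_{k-l}|}.\qedhere
\]
\end{proof}

\section{Estimates for sums over scales}

The next lemma uses the fact that, for $k\in\Z^d$, the kernel of $\Delta_k$ is supported in $R_k$.

\begin{lemma}\label{sum}
Let $d\ge1$ and $0<r<2$. For $k$ in a finite subset of $\Z^d$, let $F_k$ and $H_k$ be measurable functions on $\R^d$, with $F_k$ bounded and
$$|F_k(y)|\le H_k(x)\qquad\text{whenever }x-y\in R_k .$$
Then, with a constant depending only on $d$, $r$ and $\psi$,
$$\Big\|\sum_k\Delta_kF_k\Big\|_r\lesssim\Big\|\Big(\sum_kH_k^2\Big)^{1/2}\Big\|_r .$$
\end{lemma}

\begin{proof}
Write $U=\sum_k\Delta_kF_k$ and $G=(\sum_kH_k^2)^{1/2}$. We may assume that $G\in L^r$. Fix $\lambda>0$ and set
$$\Omega=\{G>\lambda\},\qquad\widetilde\Omega=\{M1_\Omega>1/2\},$$
$$Y_k=\big\{y:|(y+R_k)\cap\Omega|\le|R_k|/2\big\}.$$
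Since $M$ is bounded on $L^2$, we have $|\widetilde\Omega|\lesssim|\Omega|$.

Suppose that $x\notin\widetilde\Omega$ and $x-y\in R_k$. The rectangle $y+R_k$ contains $x$, so $y\in Y_k$. As the kernel of $\Delta_k$ is supported in $R_k$, it follows that outside $\widetilde\Omega$ the function $U$ equals
$$V=\sum_k\Delta_k(F_k1_{Y_k}).$$
For $y\in Y_k$, averaging the hypothesis over $x\in(y+R_k)\setminus\Omega$ gives
$$|F_k(y)|^2\le\frac2{|R_k|}\int_{(y+R_k)\setminus\Omega}H_k(x)^2\,dx .$$
Integrating in $y$, we get $\|F_k1_{Y_k}\|_2^2\le2\int_{\Omega^c}H_k^2$. Plancherel's theorem, the Cauchy--Schwarz inequality in $k$ and \eqref{overlap} now yield
$$\|V\|_2^2\lesssim\sum_k\|F_k1_{Y_k}\|_2^2\le2\int_{\Omega^c}G^2 .$$
By Chebyshev's inequality,
$$|\{|U|>\lambda\}|\le|\widetilde\Omega|+\frac{\|V\|_2^2}{\lambda^2}\lesssim|\{G>\lambda\}|+\frac1{\lambda^2}\int_{\{G\le\lambda\}}G^2 .$$
Multiply by $r\lambda^{r-1}$ and integrate over $\lambda>0$. Since $r<2$,
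\[
\|U\|_r^r\lesssim\|G\|_r^r+\int_{\{G>0\}}G(x)^2\int_{G(x)}^\infty r\lambda^{r-3}\,d\lambda\,dx=\frac2{2-r}\,\|G\|_r^r .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $f,g$ be Schwartz functions.

\medskip
\noindent\underline{Case 1}: $p,q<\infty$ and $r<2$. It suffices to estimate the paraproduct \eqref{para}. Put
$$H_{a,b}=\sum_cM(\Delta_a\Delta_cf)\,M(\Delta_b\Delta_cg).$$
The Cauchy--Schwarz inequality in $c$ gives
\begin{equation}\label{cs}
\Big(\sum_{a,b}H_{a,b}^2\Big)^{1/2}\le S_{A\cup C}f\cdot S_{B\cup C}\,g .
\end{equation}
Freeze the variables $x_i$ with $i\in C$. If two points $x,y$ of the resulting slice $\R^{A\cup B}$ differ by an element of $R_{(a,b)}$, then as points of the plane they differ by an element of $R_{(a,b,c)}$, for every $c$. For such points Lemma \ref{single} gives
\begin{equation}\label{major}
|F_{a,b}(y)|\lesssim H_{a,b}(x).
\end{equation}
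The functions $F_{a,b}$ are bounded and continuous, so Lemma \ref{sum} applies on each slice. We raise its conclusion to the power $r$ and integrate in the frozen variables, to obtain
$$\|\Pi(f,g)\|_r\lesssim\Big\|\Big(\sum_{a,b}H_{a,b}^2\Big)^{1/2}\Big\|_r .$$
(When $A\cup B$ is empty, this follows directly from \eqref{major} with $y=x$.) By \eqref{cs}, H\"older's inequality and \eqref{square},
$$\|\Pi(f,g)\|_r\lesssim\|S_{A\cup C}f\|_p\,\|S_{B\cup C}\,g\|_q\lesssim\|f\|_p\|g\|_q .$$

\medskip
\noindent\underline{Case 2}: $r\ge2$, or one of $p,q$ is infinite. Here $1<r<\infty$. The hypothesis on $m$ is symmetric in $\xi$ and $\eta$, so we may assume that $p\le q$. Then $p<\infty$ and $4\le q\le\infty$. In terms of conjugate exponents,
$$1<p,r'<\infty,\qquad \frac1p+\frac1{r'}=\frac1{q'},\qquad 1\le q'<2 .$$
Let $m^*(\xi,\eta)=m(\xi,-\xi-\eta)$. This is an invertible linear substitution within each pair $(\xi_i,\eta_i)$, so $m^*$ also satisfies the hypothesis of the theorem. For Schwartz $h$ we have
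\begin{equation}\label{dual}
\int T_m(f,g)\,h=\int T_{m^*}(f,h)\,g,
\end{equation}
since both sides equal $\int m(\xi,\eta)\widehat f(\xi)\widehat g(\eta)\widehat h(-\xi-\eta)\,d\xi\,d\eta$. By Case 1, the absolute value of \eqref{dual} is at most
$$\|T_{m^*}(f,h)\|_{q'}\|g\|_q\lesssim\|f\|_p\|h\|_{r'}\|g\|_q .$$
Taking the supremum over $\|h\|_{r'}\le1$ proves the required estimate.

For finite $p,q$ the operator extends to $L^p\times L^q$ by density. For $q=\infty$, the right side of \eqref{dual} makes sense for every $g\in L^\infty$, and it defines $T_m(f,g)\in L^p$ with the same bound. Theorem \ref{main} is proved. \qed

\section{Further remarks}

For $p=2$, inequality \eqref{square} follows from \eqref{overlap} and the $L^2$ bound for $M$. Thus the estimates $L^2\times L^2\to L^1$ and $L^2\times L^\infty\to L^2$ rest on nothing beyond Plancherel's theorem and the Hardy--Littlewood maximal theorem.

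The number of parameters played no role. With $\{1,\dots,d\}$ in place of $\{1,2\}$ there are $3^d$ paraproducts \eqref{para}, and the same proof gives the bilinear $d$-parameter theorem of \cite{mptt2} for all the exponents of Theorem \ref{main}.

One can also allow more functions. The following statement is known \cite{mptt2}, \cite{ghny}. For frequencies $\xi^1,\dots,\xi^n\in\R^d$, write $\tau_i=(\xi^1_i,\dots,\xi^n_i)\in\R^n$.

\begin{theorem}
Let $n\ge2$. Suppose that $m$ is smooth where all $\tau_i\neq0$, and that
$$|\partial_{\tau_1}^{\gamma_1}\cdots\partial_{\tau_d}^{\gamma_d}m|\lesssim\prod_{i=1}^d|\tau_i|^{-|\gamma_i|}\qquad\text{for }|\gamma_1|,\dots,|\gamma_d|\le n+1 .$$
Then the $n$-linear multiplier with symbol $m$ is bounded from $L^{p_1}\times\dots\times L^{p_n}$ to $L^r$ whenever $1<p_\nu<\infty$ and $1/r=\sum_\nu1/p_\nu$.
\end{theorem}

\begin{proof}
Shrink the support of $\varphi$ so that $\widehat\psi(t)>0$ for $0<|t|\le2n$. For $s\in\R^n\setminus\{0\}$ put $s_0=s_1+\dots+s_n$. At least two of $s_0,\dots,s_n$ are nonzero, so
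$$P(s)=\sum_{0\le\mu<\nu\le n}\widehat\psi(s_\mu)\widehat\psi(s_\nu)$$
is positive for $1/2\le|s|\le2$. The construction of Section 2 now produces the paraproducts
$$\sum_{k\in\Z^d}\Delta_{k|E_0}T_{m_k}(\Delta_{k|E_1}f_1,\dots,\Delta_{k|E_n}f_n),$$
where $k|E$ is the restriction of $k$ to $E$, and each coordinate lies in exactly two of $E_0,\dots,E_n$. Lemma \ref{single} holds for $n$ functions, with the exponent $1+1/n$ in place of $3/2$ in $w_k$.

For nonnegative arrays $X^\nu$ indexed by $\Z^{E_\nu}$, the Cauchy--Schwarz inequality in $k_1$, then in $k_2$, and so on, gives
$$\sum_{k\in\Z^d}\prod_{\nu=0}^nX^\nu_{k|E_\nu}\le\prod_{\nu=0}^n\|X^\nu\|_{\ell^2},$$
because at each step exactly two factors depend on the index being summed. Take $X^\nu_e=M\Delta_ef_\nu(x)$ for $\nu\ge1$, and take the supremum over $\|X^0\|_{\ell^2}\le1$. This gives the analogue of \eqref{cs}, with right side $\prod_{\nu\ge1}S_{E_\nu}f_\nu$. For $r<2$ we conclude as in Case 1, freezing the variables outside $E_0$. For $r\ge2$ the largest $p_\nu$ is at least $2n$, and we transpose in that function as in Case 2.
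\end{proof}

For $n\ge3$, transposition also gives the estimates with exactly one infinite exponent and $r>1$. The other $n$-linear estimates with infinite exponents, which are stated in \cite[Section 8]{mptt} and have no bilinear counterpart, are not treated here.

\end{document}
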